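\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand\RR{{\mathbb R}}
\newcommand\supp{\operatorname{supp}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{The Upper Bound Problem for Two Variables per Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A two-variable system consists of linear inequalities each of which involves at most two variables.  For fixed
  $d\ge4$ the maximal number of $k$-faces of a $d$-polytope defined by $n$ such inequalities is determined up to an
  error of order $n^{\lfloor d/2\rfloor-2}$.  Products of polygons yield the correct leading term for the number of
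  vertices, but not the correct second term.  For locally anti-blocking polytopes an exact bound is given.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $A\in\RR^{n\times d}$ be a matrix with one or two non-zero entries in each row, and let $b\in\RR^n$.  We call
$Ax\le b$ a \emph{two-variable system}, and we study its solution set
\[ P \ = \ \{x\in\RR^d \mid Ax\le b\} \quad . \]
Such systems occur as the duals of generalized network flow problems, and Megiddo~\cite{Megiddo} showed that their
feasibility can be decided in strongly polynomial time.  Let $M_k(d,n)$ be the largest number of $k$-faces of a
$d$-polytope defined by a two-variable system with at most $n$ inequalities.

The obvious candidate for an extremal example is the product $\Pi(d,n)$ of $\lfloor d/2\rfloor$ polygons, and of a
segment if $d$ is odd, where there are $n$ facets in total and the sizes of the polygons differ by at most one.  Fukuda
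and Szedl\'ak~\cite{FS}, who write $LI(2)$ for the class of two-variable systems, used these products to show that
$M_0(d,n)$ differs from the bound in McMullen's Upper Bound Theorem~\cite{McMullen} at most by a factor depending
on~$d$.  They also proved that McMullen's bound itself is not attained in general.  This left the leading coefficient of
$M_0(d,n)$ open, with a gap that is exponential in~$d$.  An exact answer is known for the special systems
$x_i+x_j\ge b_{ij}$ which come from finite metrics; here the bounded faces were counted by Herrmann and
Joswig~\cite{HJ}, building on work of Develin~\cite{Develin}.  We close the gap, and we find the next term as well.

\begin{thm*}
  Fix $d\ge4$ and put $m=\lfloor d/2\rfloor$.  For each $k$ we have
  \[ M_k(d,n) \ = \ f_k\bigl(\Pi(d,\,n+2\lceil d/2\rceil)\bigr)+O(n^{m-2}) \quad . \]
  For the number of vertices this reads
  \[ M_0(d,n) \ = \ 2^{d-2m}\Bigl(\frac nm+2\Bigr)^m+O(n^{m-2}) \quad . \]
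\end{thm*}

Thus the ratio of $M_0(d,n)$ to McMullen's bound tends to $m!/m^m$, and products of polygons are asymptotically
optimal.  Yet they are not optimal for any large $n$, since the best systems behave like products with
$2\lceil d/2\rceil$ more facets.  In dimensions four and five the theorem is exact up to an additive constant.  For
instance, $M_0(4,n)=n^2/4+2n+O(1)$, whereas $\Pi(4,n)$ has $\lfloor n^2/4\rfloor$ vertices and McMullen's bound is
$n(n-3)/2$.  For $k>\lceil d/2\rceil$ Proposition~\ref{prop:first-order} gives the leading term with the error
$O(n^{d-k-1})$.

Section~\ref{sec:generic} reduces the problem to simple polytopes.  For these the Dehn--Sommerville equations leave only
the faces of codimensions $m$ and $m-1$ to be counted.  Section~\ref{sec:polygons} collects three estimates on how
two-variable inequalities can meet a product of polygons.  In Section~\ref{sec:upper} we read the inequalities as the
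edges of a multigraph on the variables.  Up to lower order terms the faces of codimension~$m$ are matchings, and so a
theorem of Zykov yields the leading term.  A system which comes close to this bound is almost a product, and a count of
the faces contributed by the remaining inequalities gives the second term.  Section~\ref{sec:construction} contains a
system which attains the bound.  The exact value of $M_k(d,n)$ is not determined here.  However, in
Section~\ref{sec:exact} we obtain an exact bound, for any number of inequalities, for a class which includes all packing
systems.

\section{Combinatorics of Generic Systems}\label{sec:generic}
\noindent
Throughout, $d\ge4$ is fixed, $m=\lfloor d/2\rfloor$, and $p=d-2m\in\{0,1\}$.  Asymptotic notation refers to
$n\to\infty$, and the implied constants may depend on~$d$.  We use Ziegler~\cite{Ziegler} as a general reference for
polytopes.

A system which defines a $d$-polytope is \emph{generic} if none of its inequalities is redundant and if
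\begin{equation}\label{eq:generic}
  \text{bounding hyperplanes with a common point have linearly independent normals.}
\end{equation}
Condition~\eqref{eq:generic} holds for a dense set of right hand sides.

\begin{lem}\label{lem:perturb}
  Let $Ax\le b$ define a $d$-polytope $P$.  If $b'$ is sufficiently close to $b$ and satisfies~\eqref{eq:generic}, then
  $Ax\le b'$ defines a $d$-polytope $P'$ with $f_k(P')\ge f_k(P)$ for all~$k$.
\end{lem}

\begin{proof}
  Boundedness and the existence of an interior point are preserved.  A basic solution which is infeasible for $b$
  remains infeasible for~$b'$.  Hence the $d$ inequalities which are tight at a vertex of $P'$ are also tight at a
  vertex of~$P$.  It follows that the normal fan of $P'$ refines the normal fan of~$P$.
\end{proof}

Deleting redundant inequalities, we see that $M_k(d,n)$ is attained by a generic system.  From now on we consider a
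generic two-variable system with at most $n$ inequalities.  Its polytope $P$ is simple.  The sets of inequalities which
are tight at a common point of~$P$ form a simplicial sphere~$\Delta$.  We write $\phi_j=f_{d-j}(P)$ for the number of
$j$-element sets in~$\Delta$.  The \emph{$h$-polynomial} is
\[ h(t) \ = \ \sum_{j=0}^d h_jt^j \ = \ \sum_{j=0}^d\phi_j\,t^j(1-t)^{d-j} \quad . \]
Its coefficients satisfy the Dehn--Sommerville equations and determine the face numbers:
\begin{equation}\label{eq:DS}
  h_j \ = \ h_{d-j} \qquad\text{and}\qquad f_k(P) \ = \ \sum_{j=k}^d\binom jk h_j \quad ;
\end{equation}
see \cite[\S8.3]{Ziegler}.

\begin{lem}\label{lem:two-numbers}
  There are constants $\alpha_k$ and $\beta_k$, with $\alpha_k>0$ for $k\le d-m$, such that
  \begin{align}
    f_0(P) \ &= \ 2^p\bigl(\phi_m-(m-1+2p)\,\phi_{m-1}\bigr)+O(n^{m-2}) \quad , \label{eq:f0}\\
    f_k(P) \ &= \ \alpha_kf_0(P)+\beta_k\phi_{m-1}+O(n^{m-2}) \quad . \label{eq:fk}
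  \end{align}
\end{lem}

\begin{proof}
  We compute modulo $O(n^{m-2})$.  As $\phi_j\le n^j$ we have $h_j\equiv0$ for $j\le m-2$, and further
  $h_{m-1}\equiv\phi_{m-1}$ and $h_m\equiv\phi_m-(d-m+1)\phi_{m-1}$.  By~\eqref{eq:DS} we get
  $f_0\equiv2^ph_m+2h_{m-1}$, which is~\eqref{eq:f0}.  Likewise $f_k$ is a linear combination of $h_m$ and $h_{m-1}$.
  Eliminating $h_m$ gives~\eqref{eq:fk} with $2\alpha_k=\binom mk+\binom{d-m}k$.
\end{proof}

\begin{exmp}\label{exmp:product}
  Let $c$ be a constant.  The product $\Pi(d,n+c)$ has $\phi_j=\binom mj(n/m)^j+O(n^{j-1})$ for $1\le j\le m$.  For
  $c=2\lceil d/2\rceil=2m+2p$ its polygons have $n+2m$ edges altogether, and so it has $2^p(n/m+2)^m+O(n^{m-2})$
  vertices.
\end{exmp}

\section{Combinatorics of Products of Polygons}\label{sec:polygons}
\noindent
The \emph{support} of an inequality is the set of variables occurring in it.  An inequality with only one variable is a
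\emph{bound}; a generic system has at most $2d$ bounds.  A \emph{signed variable} is a pair $\eta=(l,\sigma)$ with
$1\le l\le d$ and $\sigma=\pm1$.  An inequality \emph{uses} $\eta$ if its coefficient of $x_l$ has the sign~$\sigma$.

Any set of inequalities of our system which are supported in one pair of variables defines a planar polyhedron.  We call
it a \emph{polygon} even if it is unbounded.  Since no inequality is redundant, each of them yields an edge.  A line
meets at most four edges of a polygon.  Hence the images of the edges under a non-constant affine function are closed
intervals such that each real number lies in at most four of them.  Call such a family of intervals \emph{thin}.  If two
closed intervals meet, then one contains the left endpoint of the other, or both are unbounded to the left.  Therefore
\begin{equation}\label{eq:thin}
  \text{two thin families with $q$ intervals in total have $O(q)$ intersecting pairs.}
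\end{equation}

\begin{lem}\label{lem:pairs}
  Let $S$ be a subsystem.  There are $O(|S|)$ pairs of inequalities in $S$ which share a variable and which are both
  tight at some solution of~$S$.
\end{lem}

\begin{proof}
  There are $O(|S|)$ pairs containing a bound.  Group the other inequalities of $S$ by their supports; this gives
  $O(1)$ polygons.  If two of them contain $x_l$ and are tight at a common solution, then the projections of their edges
  to the $x_l$-axis meet.  Now apply~\eqref{eq:thin}.
\end{proof}

Let $Q_1,\dots,Q_r$ be polygons as above in pairwise disjoint pairs of variables, where $r\ge1$, and let $W$ be the set
of these $2r$ variables.  A \emph{cell} is a set $K$ consisting of one defining inequality of each~$Q_j$.  We identify
$K$ with the product of the corresponding edges, which is a convex subset of~$\RR^W$.

\begin{lem}\label{lem:hyperplane}
  A non-constant affine function of at most two variables in $W$ has a zero in only $O(n^{r-1})$ cells.
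\end{lem}

\begin{proof}
  If the variables belong to the same polygon, then at most four of its edges can occur.  Otherwise the function is a
  difference of non-constant affine functions on two of the polygons, and by~\eqref{eq:thin} only $O(n)$ pairs of their
  edges can occur.
\end{proof}

The next lemma says that over a typical cell each further variable is bounded from either side by only one inequality.

\begin{lem}\label{lem:one-per-side}
  Let $\eta=(l,\sigma)$ be a signed variable with $l\notin W$.  Let $S$ be a set of inequalities which use $\eta$ and
  have a second variable in~$W$.  For a cell $K$ let $\nu_K$ be the number of $s\in S$ with $K\cup\{s\}\in\Delta$.  Then
  \[ \sum_K\max(\nu_K-1,0) \ = \ O\bigl(|S|\,n^{r-1}\bigr) \quad . \]
\end{lem}

\begin{proof}
  Assume $S\ne\emptyset$, and write each $s\in S$ as $\sigma x_l\le u_s$, where $u_s$ is an affine function of one
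  variable in~$W$.  Let $D_s\subseteq\RR^W$ be the closed set on which $u_s$ is minimal among these functions.  If
  $K\cup\{s\}\in\Delta$, then $K$ meets~$D_s$.  The sets $D_s$ cover the connected set~$K$.  So there are at least
  $\nu_K-1$ pairs $\{s,s'\}$ such that $K$ meets $D_s\cap D_{s'}$.

  A point of $D_s\cap D_{s'}$ extends to a solution of $S$ at which $s$ and $s'$ are tight.  By Lemma~\ref{lem:pairs}
  only $O(|S|)$ of these intersections are non-empty.  On each of them $u_s-u_{s'}$ vanishes.  This function is not
  identically zero, and so the intersection meets $O(n^{r-1})$ cells by Lemma~\ref{lem:hyperplane}.
\end{proof}

\section{Two-Variable Systems and Matchings}\label{sec:upper}
\noindent
A \emph{matching} is a set of inequalities, none of them a bound, with pairwise disjoint supports.  Let $\mu_j$ be the
number of $j$-element matchings which belong to~$\Delta$.  The matchings are the cliques in the graph which joins
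inequalities with disjoint supports, and none has more than $m$ elements.

\begin{thm}{\rm (Zykov~\cite{Zykov})}\label{thm:Zykov}
  Let $q=q_1+\dots+q_r$ with integers $q_i$ that differ by at most one.  A graph on $q$ nodes without a clique of size
  $r+1$ has at most
  \[ e_j(q_1,\dots,q_r) \ \le \ \binom rj\Bigl(\frac qr\Bigr)^j \]
  cliques of size $j$, where $e_j$ is the $j$-th elementary symmetric polynomial.
\end{thm}

Replacing the nodes by large independent sets gives a weighted version.  If the nodes of such a graph carry non-negative
weights with sum $\omega$, then the products of the weights over the $r$-cliques add up to at most $(\omega/r)^r$.

\begin{prop}\label{prop:first-order}
  For $1\le j\le m$ we have $\phi_j=\mu_j+O(n^{j-1})$.  Consequently,
  \[ M_{d-j}(d,n) \ = \ \binom mj\Bigl(\frac nm\Bigr)^j+O(n^{j-1}) \quad . \]
\end{prop}

\begin{proof}
  A set in $\Delta$ which is not a matching contains one of $O(1)$ bounds or one of the $O(n)$ pairs from
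  Lemma~\ref{lem:pairs}.  This is the first claim.  The second one follows from Theorem~\ref{thm:Zykov} and
  Example~\ref{exmp:product}.
\end{proof}

This proves the main theorem for $k>d-m$.  Together with Lemma~\ref{lem:two-numbers} it also gives the leading term of
$M_k(d,n)$ for all other~$k$.  For the second term we employ the stability method of extremal graph theory, which
Adamaszek and Hladk\'y~\cite{AH} have applied to the face numbers of flag manifolds.

\begin{defn}
  A sequence of generic systems, the $n$-th of which has at most $n$ inequalities, is \emph{almost extremal} if
  $\phi_m\ge(n/m)^m-O(n^{m-1})$.  A \emph{block partition} is a partition of the variables into blocks $V_1,\dots,V_m$
  with $|V_1|=2+p$ and $|V_2|=\dots=|V_m|=2$.  An inequality is \emph{crossing} if its support meets two blocks.
\end{defn}

Consider an almost extremal sequence; the implied constants may now depend on it.  For each of its systems choose a block
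partition for which the set $E$ of crossing inequalities is as small as possible.  Let $C_i$ be the set of inequalities
supported in~$V_i$, and put
\[ n_i \ = \ |C_i| \qquad\text{and}\qquad N_i \ = \ \prod_{j\ne i}n_j \quad . \]
The inequalities in $C_i$ define a polyhedron $Q_i\subseteq\RR^{V_i}$ of dimension two or three.  Hence $O(n)$ sets in
$\Delta$ are contained in~$C_i$.  If $|V_i|=2$, then at most $n_i$ of them have two elements.

\begin{lem}\label{lem:stability}
  We have $|E|=o(n)$ and $n_i=n/m+o(n)$.  Moreover, each of the two numbers $\phi_{m-1}$ and $N_1+\dots+N_m$ equals
  \[ m\Bigl(\frac nm\Bigr)^{m-1}+O\bigl((1+|E|)\,n^{m-2}\bigr) \quad . \]
\end{lem}

\begin{proof}
  We begin with a weight argument in the manner of Motzkin and Straus~\cite{MS}.  For a pair $B$ of variables divide the
  number of inequalities with support $B$ by~$n$.  To show $|E|=o(n)$ we may pass to a subsequence on which these
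  quotients converge to limits~$\omega_B$.  Their sum is at most one.  Let $\Lambda(\omega)$ be the sum of the products
  $\omega_{B_1}\cdots\omega_{B_m}$ over all sets of $m$ disjoint pairs.  Proposition~\ref{prop:first-order} gives
  $\Lambda(\omega)\ge m^{-m}$.  By the weighted version of Theorem~\ref{thm:Zykov} the weights add up to one, and
  $\omega$ maximizes $\Lambda$ on the standard simplex.

  From now on consider only pairs of positive weight.  The partial derivatives of $\Lambda$ with respect to their
  weights coincide at $\omega$, and by homogeneity they equal $m^{1-m}$.  Apply the weighted theorem, with $r=m-1$, to
  the pairs disjoint from~$B$.  It shows that these have total weight at least $(m-1)/m$.  So the set $\mathcal A(B)$ of
  pairs which meet $B$ has weight at most $1/m$.  Take disjoint pairs $B_1,\dots,B_m$.  As $d\le2m+1$, each pair meets
  one of them, and hence $\mathcal A(B_1),\dots,\mathcal A(B_m)$ partition the set of pairs.  Any $B\in\mathcal A(B_i)$
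  may therefore replace $B_i$, which shows $\mathcal A(B)=\mathcal A(B_i)$.  Thus pairs from different classes are
  disjoint, and there is a block partition with each pair inside a block.  It has $o(n)$ crossing inequalities, and so
  $|E|=o(n)$ by minimality.

  Let $\tau$ be the number of sets in $\Delta$ which consist of one inequality from each~$C_i$.  Any other $m$-element
  set in $\Delta$ meets $E$ or has two elements in some~$C_i$.  Therefore
  \begin{equation}\label{eq:tau}
    \Bigl(\frac nm\Bigr)^m-O\bigl((1+|E|)\,n^{m-1}\bigr) \ \le \ \tau \ \le \ n_1\cdots n_m \ \le \
    \Bigl(\frac nm\Bigr)^m \quad .
  \end{equation}
  This implies $n_i=n/m+o(n)$.  Maclaurin's inequalities give
  \[ m\,(n_1\cdots n_m)^{(m-1)/m} \ \le \ \sum_iN_i \ \le \ m(n/m)^{m-1} \quad , \]
  and with~\eqref{eq:tau} the claim on $\sum_iN_i$ follows.  Finally,
  \[ \sum_i\frac{\tau}{n_i} \ \le \ \phi_{m-1} \ \le \ \sum_iN_i+O\bigl((1+|E|)\,n^{m-2}\bigr) \quad , \]
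  and $\tau/n_i=N_i-O((1+|E|)\,n^{m-2})$ by~\eqref{eq:tau}.
\end{proof}

Next we assign weights to the crossing inequalities.  Among the inequalities in $C_1$ which are not bounds let $w_l$ be
the proportion of those containing the variable $l\in V_1$.  Then
\[ 0 \ \le \ w_l \ \le \ 1 \qquad\text{and}\qquad \sum_{l\in V_1}w_l \ = \ 2 \quad . \]
For $s\in E$ let $w(s)=w_l$ if $s$ contains a variable $l\in V_1$, and let $w(s)=1$ otherwise.  The weight of a set is
the sum of the weights of its elements.  Let $E_\eta$ be the set of crossing inequalities which use the signed
variable~$\eta$.  We write $\eta\in V_i$ if the underlying variable lies in~$V_i$.

If $d$ is odd, choose $z\in V_1$ with $w_z$ minimal, and let $Z$ be the set of crossing inequalities containing~$z$.  If
$d$ is even, then all weights equal one, and we put $Z=\emptyset$.  In both cases each inequality in $E_0=E\setminus Z$
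has weight at least~$1/2$.  For odd $d$, moving $z$ to another block cannot decrease~$|E|$.  So at most $w_zn$
inequalities join $z$ to any other block, whence
\begin{equation}\label{eq:wz}
  w_z \ \ge \ \frac{|Z|}{mn} \quad .
\end{equation}

A quantity is \emph{negligible} if it is $O(\rho\,n^{m-2})$, where $\rho=1+|E|+|E_0|\,|E|$.  We will see that the
crossing inequalities act at most like $a_i$ additional inequalities in the $i$-th block, where
\begin{align*}
  a_1 \ &= \ \#\{\eta\in V_1\mid E_\eta\ne\emptyset\}-2p \quad , \\
  a_i \ &= \ \sum_{\eta\in V_i}\min\bigl(1,w(E_\eta)\bigr)\ +\sum_{\substack{s\in E\text{ joining}\\ V_1\text{ and }V_i}}
  \bigl(1-w(s)\bigr) \qquad\text{for $i\ge2$} \quad .
\end{align*}

\begin{prop}\label{prop:missing-block}
  Let $\psi_i$ be the number of $m$-element sets in $\Delta$ which avoid $C_i$ and meet each $C_j$ with $j\ne i$.  Up to
  a negligible error we have
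  \[ \psi_i \ \le \ (m-1+2p+a_i)\,N_i \quad . \]
\end{prop}

\begin{proof}
  Let $i=1$.  Each of the sets in question consists of a cell of $Q_2,\dots,Q_m$ and one more inequality~$s$.  For each
  $j\ge2$ there are at most $N_1$ sets with $s\in C_j$.  The sets in which $s$ is crossing and avoids $V_1$ are
  negligible by Lemma~\ref{lem:hyperplane}.  By Lemma~\ref{lem:one-per-side} each non-empty $E_\eta$ with $\eta\in V_1$
  contributes at most $N_1$, up to a negligible error.  This is the claim.

  Now let $i\ge2$, and let $I=\{2,\dots,m\}\setminus\{i\}$ and $W=\bigcup_{j\in I}V_j$.  Each of our sets consists of a
  cell $K$ of the polygons $Q_j$ with $j\in I$, an inequality $c\in C_1$, and one more inequality $s\notin C_i$.  For
  $m=2$ the only cell is the empty set.  The sets in which $s$ is crossing and $c$ is a bound are negligible, and we
  discard them.  For a pair $B\subseteq V_1$ let $Q_B$ be the polygon defined by the $n_B$ inequalities with
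  support~$B$.  If $c$ has support $B$, then $K\cup\{c\}$ is a cell of $m-1$ polygons in the variables $W\cup B$.  There
  are five cases.

  (a) \emph{The inequality $s$ lies in $C_j$ for some $j\in I$.}  There are at most $(m-2)N_i$ such sets.

  (b) \emph{It is crossing, and its support lies in $W\cup\supp c$.}  These sets are negligible by
  Lemma~\ref{lem:hyperplane}.

  (c) \emph{It joins $V_i$ to a variable in $V_1\setminus\supp c$.}  For a given $s$ there are at most $(1-w(s))n_1$
  choices for~$c$.  So the number of these sets is at most $N_i$ times the second sum in~$a_i$.

  (d) \emph{It joins $V_i$ to a variable in $W\cup\supp c$.}  Fix the signed variable $\eta\in V_i$ used by $s$, and fix
  the support $B$ of~$c$.  By Lemma~\ref{lem:one-per-side} there are at most $n_BN_i/n_1$ such sets, up to a negligible
  error.  There are none unless some $s\in E_\eta$ has a variable in $W\cup B$.  For a single $s$ the numbers $n_B$ of
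  the pairs $B$ with this property add up to at most $w(s)n_1$.  Hence $\eta$ contributes at most
  $\min(1,w(E_\eta))\,N_i$.  This accounts for the first sum in~$a_i$.

  (e) \emph{It lies in $C_1$, or it joins $W$ to a variable in $V_1\setminus\supp c$.}  It remains to show that there
  are at most $(1+2p)N_i$ such sets, up to a negligible error.  If $d$ is even, then only the first alternative occurs,
  and there are at most $N_i$ sets since $Q_1$ is a polygon.  The case of odd $d$ is the next lemma.
\end{proof}

\begin{lem}\label{lem:planar}
  If $d$ is odd, then the number of sets in case \textup{(e)} is at most $3N_i$, up to a negligible error.
\end{lem}

\begin{proof}
  For $m=2$ we are counting edges of the simple $3$-dimensional polyhedron $Q_1$, of which there are at most $3n_1$.
  Let $m\ge3$.  There are $O(n^{m-3})$ unbounded cells $K$, and their contribution is negligible.  So let $K$ be
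  bounded.

  For $\eta=(l,\sigma)\in V_1$ let $S_\eta$ be the set of inequalities $\sigma x_l\le u_s$ which use $\eta$ and have a
  second variable in~$W$.  We only consider those $\eta$ for which $S_\eta\ne\emptyset$, and we put
  $u_\eta=\min_{s\in S_\eta}u_s$.  For $c\in C_1$ let $y_{c,\eta}\in\RR\cup\{\infty\}$ be the supremum of $\sigma x_l$ on
  the facet of $Q_1$ defined by~$c$.  Choose numbers $U_\eta>\max_Ku_\eta$ such that no $y_{c,\eta}$ lies in the interval
  $(\max_Ku_\eta,U_\eta]$, and such that the system formed by $C_1$ and the bounds $\sigma x_l\le U_\eta$
  satisfies~\eqref{eq:generic}.  Let $R_K\subseteq\RR^{V_1}$ be its solution set.  If all inequalities of $K$ are tight
  at $x\in P$, then the projection of $x$ to $\RR^{V_1}$ lies in~$R_K$.

  The pairs of inequalities which are tight at a common point of $R_K$ span the two-dimensional cones of a simplicial
  fan in~$\RR^3$.  So they form a planar graph $G_K$ on at most $n_1+6$ nodes.  Summing over all $K$, these graphs have
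  at most $3N_i+O(n^{m-2})$ edges.  Each set $K\cup\{c,s\}\in\Delta$ with $s\in C_1$ gives an edge of~$G_K$.

  Now consider the sets $K\cup\{c,s\}\in\Delta$ with $s\in S_\eta$ and $l\notin\supp c$.  By
  Lemma~\ref{lem:one-per-side} their number exceeds the number of the resulting triples $(K,c,\eta)$ only by
  $n_1\cdot O(|E|\,n^{m-3})$, which is negligible.  It suffices to show that for all but $O(n^{m-2})$ of these triples
  $c$ and the bound $\sigma x_l\le U_\eta$ form an edge of~$G_K$.  Let $x\in P$ be a point at which $K\cup\{c,s\}$ is
  tight, and let $B=\supp c$.  We exclude two kinds of triples.

  First, suppose that $y_{c,\eta}\le U_\eta$.  Then $u_\eta(x)=\sigma x_l\le y_{c,\eta}\le\max_Ku_\eta$, so that
  $u_\eta$ attains the value $y_{c,\eta}$ on~$K$.  Grouping the functions $u_s$ by their variable and the sign of their
  slope, we see that $u_\eta$ is the minimum of $O(1)$ strictly monotone functions of one variable each.  Hence a level
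  set of $u_\eta$ lies in $O(1)$ hyperplanes on each of which some variable is constant.  By Lemma~\ref{lem:hyperplane}
  there are $O(n^{m-3})$ such cells $K$ for each pair $(c,\eta)$.

  Second, suppose that the edge of $Q_B$ defined by $c$ meets one of the at most four lines $\sigma'x_{l'}=U_{\eta'}$
  with $\eta'=(l',\sigma')$ and $l'\in B$.  For each $K$ this happens for $O(1)$ inequalities~$c$.

  For all other triples the whole facet of $Q_1$ defined by $c$ satisfies the new bounds on the variables in~$B$, because
  $x$ does.  Within this facet move along a segment from the projection of $x$ towards a point with
  $\sigma x_l>U_\eta$.  As $\sigma x_l$ increases on the way, we stay in $R_K$ until $\sigma x_l=U_\eta$.  This gives
  the desired edge of~$G_K$.
\end{proof}

The following lemma is the source of the shift $2m$.

\begin{lem}\label{lem:sum}
  The sum $T=\sum_{i=1}^m(n_i+a_i)$ satisfies
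  \[ T \ \le \ n+2d-\frac{|E_0|}{2} \qquad\text{and}\qquad
     T \ \le \ n+2m-\frac{|Z|\max(|Z|-2,0)}{2mn} \quad . \]
\end{lem}

\begin{proof}
  From $\sum_in_i\le n-|E|$ and $\sum_{s\in E}(1-w(s))=|E|-w(E)$ we obtain
  \[ T \ \le \ n-2p+\#\{\eta\in V_1\mid E_\eta\ne\emptyset\}+\sum_{\eta\notin V_1}\min\bigl(1,w(E_\eta)\bigr)-w(E)
     \quad . \]
  There are $2d$ signed variables, and $w(E)\ge|E_0|/2$.  This gives the first inequality.

  For the second one we distribute $w(E)=\frac12\sum_\eta w(E_\eta)$ over the signed variables.  Each of the $4(m-1)$
  signed variables outside $V_1$ then contributes $\min(1,w(E_\eta))-w(E_\eta)/2\le1/2$.  A signed variable
  $\eta=(l,\sigma)\in V_1$ contributes at most
  \[ 1-\frac{w_l}{2}-\frac{w_l}{2}\max(|E_\eta|-1,0) \quad . \]
  The terms $1-w_l/2$ add up to $2(2+p)-2$.  Thus $T\le n-2p+2(m-1)+2+2p=n+2m$.  If $d$ is odd, the two signs of $z$
  improve this by at least $\frac{w_z}{2}\max(|Z|-2,0)$, and we conclude with~\eqref{eq:wz}.
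\end{proof}

\begin{thm}\label{thm:upper}
  For $k\le d-m$ we have
  \[ M_k(d,n) \ \le \ f_k\bigl(\Pi(d,\,n+2\lceil d/2\rceil)\bigr)+O(n^{m-2}) \quad . \]
\end{thm}

\begin{proof}
  For each $n$ take a generic system which attains $M_k(d,n)$.  Lemma~\ref{lem:two-numbers} gives
  $f_k=2^p\alpha_k\phi_m+O(n^{m-1})$ with $\alpha_k>0$.  A comparison with $\Pi(d,n)$ shows that our sequence is almost
  extremal.

  The $m$-element sets in $\Delta$ which meet at most $m-2$ of the $C_i$ are negligible.  Indeed, there are
  $O((1+|E|)\,n^{m-2})$ of them with at most one crossing inequality.  Each of the others contains a pair of crossing
  inequalities.  At most $|E_0|\,|E|$ such pairs meet $E_0$, and by Lemma~\ref{lem:pairs} only $O(|Z|)$ of them lie
  in~$Z$.  Hence $\phi_m\le n_1\cdots n_m+\sum_i\psi_i$, up to a negligible error.  We insert this into~\eqref{eq:f0} and
  use Proposition~\ref{prop:missing-block} and Lemma~\ref{lem:stability}.  Up to negligible errors this yields
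  \begin{equation}\label{eq:main}
    2^{-p}f_0(P) \ \le \ n_1\cdots n_m+\sum_{i=1}^ma_iN_i \ \le \ \prod_{i=1}^m(n_i+a_i) \ \le \
    \Bigl(\frac Tm\Bigr)^m \quad .
  \end{equation}
  For the middle step note that $a_1\ge-2$ and that $0\le a_i\le4+|E|$ for $i\ge2$.  So the product is at least
  $(n_1+a_1)(N_1+\sum_{i\ge2}a_iN_i/n_1)$, which falls short of the preceding expression at most by a negligible amount.

  The left hand side of~\eqref{eq:main} is at least $(n/m)^m-O(n^{m-1})$.  By the first inequality in
  Lemma~\ref{lem:sum}, and because $|E_0|=o(n)$, this forces $|E_0|\,n=O(n+\rho)$.  Since $|E|=o(n)$ we have
  $\rho=o(n)\,(1+|E_0|)$, and it follows that $|E_0|=O(1)$.  Therefore $\rho=O(1+|Z|)$.

  Now we combine~\eqref{eq:fk} and~\eqref{eq:main} with the value of $\phi_{m-1}$ from Lemma~\ref{lem:stability} and
  the second inequality in Lemma~\ref{lem:sum}.  For suitable constants $\kappa,\kappa'>0$ and large $n$ we get
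  \[
  f_k(P) \ \le \ 2^p\alpha_k\Bigl(\frac nm+2\Bigr)^m+\beta_km\Bigl(\frac nm\Bigr)^{m-1}
  +\Bigl(\kappa'(1+|Z|)-\kappa|Z|\max(|Z|-2,0)\Bigr)n^{m-2} \quad .
  \]
  The last bracket is bounded from above independently of~$|Z|$.  By Example~\ref{exmp:product} and~\eqref{eq:fk} the
  first two terms add up to $f_k(\Pi(d,n+2\lceil d/2\rceil))+O(n^{m-2})$.
\end{proof}

\section{A System with Many Faces}\label{sec:construction}
\noindent
The proof of Lemma~\ref{lem:sum} indicates how to attain the bound: one crossing inequality should supply an additional
facet to two blocks at once.  This can be arranged without losing many vertices if the vertices of each polygon are
crowded near one point.

Name the variables $x_1,y_1,\dots,x_m,y_m$, with one more variable $z$ if $d$ is odd.  Let $n$ be large, and write
$n-2m-4p=n_1+\dots+n_m$ with integers that differ by at most one.  Fix a small $\varepsilon>0$, and let $\Theta_i$ be a
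set of $n_i$ numbers in $[-\varepsilon,\varepsilon]$ which contains both endpoints.  Reading indices modulo $m$ we define
$P^d_n$ by the $n$ inequalities
\begin{align}
  (1+2\theta)x_i+(1-2\theta)y_i \ &\le \ \theta^2 && \text{for $1\le i\le m$ and $\theta\in\Theta_i$,}\label{eq:chain}\\
  -2 \ \le \ y_i+x_{i+1} \ &\le \ 1 && \text{for $1\le i\le m$,}\label{eq:ring}\\
  x_1\pm z \ \le \ 2 \quad\text{and}\quad x_2\pm z \ &\le \ 5/2 && \text{if $d$ is odd.}\label{eq:roof}
\end{align}
For fixed $i$ the lines in~\eqref{eq:chain} are tangent to the parabola $x_i+y_i=-(x_i-y_i)^2$.  They bound an unbounded
polygon $L_i$ with $n_i-1$ vertices, all at distance $O(\varepsilon)$ from the origin.

\begin{lem}\label{lem:polytope}
  The polyhedron $P^d_n$ is a $d$-polytope.
\end{lem}

\begin{proof}
  The point with $x_i=y_i=-1/4$ and $z=0$ satisfies all inequalities strictly.  A direction in the recession cone
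  satisfies $x_i+y_i\le-2\varepsilon|x_i-y_i|$ by~\eqref{eq:chain} and $\sum_i(x_i+y_i)=0$ by~\eqref{eq:ring}.  Hence all
  $x_i$ and $y_i$ vanish, and so does $z$ by~\eqref{eq:roof}.
\end{proof}

\begin{prop}\label{prop:construction}
  We have $f_0(P^d_n)\ge2^p(n/m+2)^m-O(n^{m-2})$.
\end{prop}

\begin{proof}
  Choose $i$, and fix $(x_j,y_j)$ at a vertex of $L_j$ for each $j\ne i$.  This defines a face $F$ of~$P^d_n$.  On it
  the inequalities~\eqref{eq:ring} confine $(x_i,y_i)$ to a rectangle close to $[-2,1]^2$, and those not involving the
  $i$-th block are slack.  Within this rectangle $L_i$ is close to the halfplane $x_i+y_i\le0$.  So the intersection is a
  polygon $L'$ whose vertices are the $n_i-1$ vertices of $L_i$ and five further points close to
  \[ (1,-1),\quad(1,-2),\quad(-2,-2),\quad(-2,1),\quad(-1,1) \quad . \]

  If $d$ is even, then $F=L'$.  If $d$ is odd, then $F$ consists of the points over $L'$ with
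  $|z|\le\min(2-x_1,5/2-x_2)$, and this minimum is positive on~$L'$.  For $i\ge3$ it is constant, and $F$ is a prism.
  For $i=1$ it has a crease along a line close to $x_1=-1/2$, and for $i=2$ along a line close to $x_2=1/2$.  The crease
  meets the boundary of $L'$ in two points which are not vertices.  Over each of these points, and over each vertex of
  $L'$, there are two vertices of~$F$.

  Let $b_i=7$ if $d$ is odd and $i\le2$, and let $b_i=5$ otherwise.  Then $F$ has $2^p(n_i-1)$ vertices over vertices of
  $L_i$ and $2^pb_i$ others.  A vertex of the second kind determines $i$ and~$F$.  Hence
  \[
  2^{-p}f_0(P^d_n) \ \ge \ \prod_{j}(n_j-1)+\sum_ib_i\prod_{j\ne i}(n_j-1) \ = \ \prod_i(n_i-1+b_i)-O(n^{m-2}) \quad .
  \]
  The factors on the right differ from each other by $O(1)$, and their sum is $(n-2m-4p)-m+(5m+4p)=n+2m$.  So their
  product equals $(n/m+2)^m+O(n^{m-2})$.
\end{proof}

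\begin{thm}\label{thm:lower}
  For $k\le d-m$ we have
  \[ M_k(d,n) \ \ge \ f_k\bigl(\Pi(d,\,n+2\lceil d/2\rceil)\bigr)-O(n^{m-2}) \quad , \]
  and one sequence of polytopes achieves this for all these $k$ at once.
\end{thm}

\begin{proof}
  By Lemma~\ref{lem:perturb} we can make the system of $P^d_n$ generic without losing vertices.  By~\eqref{eq:f0} the
  resulting sequence is almost extremal, and it has a block partition with at most $2m+4$ crossing inequalities.  So
  Lemma~\ref{lem:stability} gives $\phi_{m-1}=m(n/m)^{m-1}+O(n^{m-2})$.  The claim follows from~\eqref{eq:fk},
  Proposition~\ref{prop:construction} and Example~\ref{exmp:product}.
\end{proof}

Proposition~\ref{prop:first-order} and the Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove the theorem from
the introduction.

\section{Towards an Exact Bound}\label{sec:exact}
\noindent
A polytope is \emph{locally anti-blocking} if it is closed under setting any coordinate to zero; see Kohl, Olsen, and
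Sanyal~\cite{KOS}.  Examples are the packing polytopes $\{x\ge0\mid Ax\le b\}$ with $A\ge0$ and the polytopes which are
symmetric in all coordinate hyperplanes.  For this class we can count the faces without any error term.

We need two results of Stanley~\cite[Theorems 3.2 and 3.3]{Stanley}.  Let $\Delta$ be a simplicial subdivision of a pure
simplicial complex~$\Gamma$.  For a face $F$ of $\Gamma$ let $\Delta_F$ be the induced triangulation of~$F$.  Its
\emph{local $h$-polynomial} is
\[ \ell_F(t) \ = \ \sum_{G\subseteq F}(-1)^{|F\setminus G|}\sum_{\tau\in\Delta_G}t^{|\tau|}(1-t)^{|G|-|\tau|} \quad . \]
Then
\begin{equation}\label{eq:Stanley}
  h_\Delta(t) \ = \ \sum_{F\in\Gamma}\ell_F(t)\,h_{\operatorname{lk}_\Gamma F}(t) \qquad\text{and}\qquad
  \ell_F(t) \ = \ t^{|F|}\ell_F(1/t) \quad .
\end{equation}
The next proof combines this symmetry with the fact that a spanning subgraph has at least half as many edges as nodes.
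For triangulations of second hypersimplices the latter fact was used by Develin~\cite{Develin} and, together with the
Dehn--Sommerville equations, by Herrmann and Joswig~\cite{HJ}.

\begin{prop}\label{prop:gamma}
  Let $P$ be defined by a generic two-variable system, and suppose that each normal cone of $P$ lies in a closed
  orthant.  Then
  \[ h(t) \ = \ \sum_{j=0}^m\mu_j\,t^j(1+t)^{d-2j} \quad . \]
  In the terminology of Gal~\cite{Gal}, the $\gamma$-vector of $\Delta$ counts the matchings in~$\Delta$.
\end{prop}

\begin{proof}
  The normal fan of $P$ refines the fan of orthants.  So $\Delta$ subdivides the boundary $\Gamma$ of the cross
  polytope, whose vertices are the signed variables.  The smallest face of $\Gamma$ containing $\tau\in\Delta$ is the
  set $\bar\tau$ of signed variables used by~$\tau$.  We have $|\tau|\le|\bar\tau|\le2|\tau|$.  Summing over all $G$ with
  $\bar\tau\subseteq G\subseteq F$ gives
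  \[ \ell_F(t) \ = \ \sum_{\tau\in\Delta_F}t^{|\tau|}\,(1-t)^{|\bar\tau|-|\tau|}\,(-t)^{|F|-|\bar\tau|} \quad . \]
  The lowest term of the summand for $\tau$ has degree
  \[ |\tau|+|F|-|\bar\tau| \ \ge \ |F|-|\bar\tau|/2 \ \ge \ |F|/2 \quad . \]
  Equality holds throughout if and only if $\tau$ is a matching with $\bar\tau=F$, and then the coefficient is one.  By
  the symmetry in~\eqref{eq:Stanley} the polynomial $\ell_F$ has no terms of degree above $|F|/2$ either.  Thus it
  vanishes if $|F|$ is odd, and otherwise it equals $t^{|F|/2}$ times the number of these matchings.  The link of $F$ in
  $\Gamma$ has the $h$-polynomial $(1+t)^{d-|F|}$, and the first equation in~\eqref{eq:Stanley} yields the claim.
\end{proof}

\begin{exmp}
  Suppose in addition that each inequality other than a bound has the normal $e_i+e_j$ for some $i\ne j$.  Then the cone
  spanned by a matching contains the characteristic vector of its support in its relative interior.  So each support
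  occurs at most once, and $\mu_j\le\binom d{2j}$.  The same binomial coefficients bound the $h$-vectors of tight spans
  in~\cite{HJ}.
\end{exmp}

\begin{thm}\label{thm:exact}
  Let $P$ be a locally anti-blocking $d$-polytope which is defined by bounds and by $q$ inequalities with two variables
  each.  Then
  \[ f_k(P) \ \le \ f_k\bigl(\Pi(d,2d+q)\bigr) \quad\text{for all $k$.} \]
  For each $q\ge0$ there is a packing polytope which attains all these bounds.
\end{thm}

\begin{proof}
  We may take the bounds to be $l_i\le x_i\le u_i$, where $l_i$ and $u_i$ are the extreme values of $x_i$ on~$P$.  The
  points $0$, $l_ie_i$ and $u_ie_i$ lie in~$P$.  Hence $l_i\le0\le u_i$, and each of the other inequalities
  $c_ix_i+c_jx_j\le b$ satisfies $c_ix_i\le b$ on the interval $[l_i,u_i]$, and likewise for~$j$.  Relax these $q$
  inequalities slightly, relax the bounds by a much smaller amount, and make the system generic.  By
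  Lemma~\ref{lem:perturb} no face number decreases.  Now $l_i<0<u_i$, and $c_ix_i<b$ on $[l_i,u_i]$.

  If $c_ix_i+c_jx_j=b$ at a point $x$ of the new polytope, it follows that $c_ix_i>0$ and $c_jx_j>0$.  Similarly, the
  normal of a bound which is tight at $x$ has the sign of the corresponding coordinate of~$x$.  So each normal cone lies
  in an orthant, and Proposition~\ref{prop:gamma} applies.  Write $q=q_1+\dots+q_m$ with integers that differ by at most
  one.  Theorem~\ref{thm:Zykov} gives $\mu_j\le e_j(q_1,\dots,q_m)$.  Therefore $h(t)$ is coefficientwise at most
  \[ \sum_{j=0}^me_j(q_1,\dots,q_m)\,t^j(1+t)^{d-2j} \ = \ (1+t)^p\prod_{i=1}^m\bigl((1+t)^2+q_it\bigr) \quad . \]
  This is the $h$-polynomial of $\Pi(d,2d+q)$, and the bound follows from~\eqref{eq:DS}.

  Rounding off the corner $(1,1)$ of the unit square with $q_i$ edges gives a packing polygon with $q_i+4$ edges.  The
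  product of these polygons, and of $[0,1]$ if $d$ is odd, attains the bound.
\end{proof}

The hypothesis of Theorem~\ref{thm:exact} serves to exclude faces on which a variable occurs with both signs.  Such
faces do occur in the polytopes $P^d_n$ in general, and for them the normal fan need not refine the fan of orthants.  We
do not know whether the inequality of Theorem~\ref{thm:exact} holds for all two-variable systems.  If it does, then
$M_k(d,n)\le f_k(\Pi(d,n+2d))$ for all $d$ and~$n$.  This would give control of $M_k(d,n)$ in the range where $n$ is
comparable to~$d$, about which our asymptotic result says nothing.

\end{document}
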